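# The Vacua of Dipolar Cavity QED in the Thermodynamic Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

**A cavity mode that couples non-perturbatively to each dipole can reshape the ground state of a small dipole lattice. Here we determine what remains of this effect for a large number $N$ of dipoles. For every coupling $g$, we prove that the problem reduces to a transverse-field Ising model joined to a quantum pendulum. For $g^2\gtrsim N$ the error in the total energy is bounded independently of $N$. At fixed $g$, the bulk phase boundaries return to their bare positions and the photon number diverges, so the subradiant phases disappear. A non-trivial limit exists for $g^2\propto N$. In this limit we obtain the subradiant crossover of non-interacting dipoles in closed form, and we find a frozen phase and first-order transitions on the square lattice. On the triangular lattice, we show that cavity-induced order by disorder cannot produce more polarization than an ordinary transverse field does.**

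## 1 Introduction

A single electromagnetic mode normally has no influence on the bulk properties of matter, because its coupling to each constituent decreases as the sample grows. High-impedance resonators and superconducting circuits offer a way around this rule, since the coupling $g$ of one dipole can exceed the mode frequency $\omega_c$. It is then natural to ask whether one mode can create phases that persist in large systems, and how strong the coupling must be.

The most complete study of this regime is that of Schuler, De Bernardis, Läuchli and Rabl [1], who diagonalized square and triangular lattices of up to 26 dipoles. They found shifted ordering transitions and several subradiant states with almost no photons, extending the results for collective spins in Refs. [2,3]. They left open whether the collective subradiant state survives for $N\to\infty$. Their data also suggested two further conclusions. First, the cavity would make the ferroelectric transition first order while leaving the Néel transition continuous. Second, it would induce a polarization density $\delta\simeq0.07$ on the triangular lattice, a value extrapolated from an effective model with $N\le48$.

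Existing large-$N$ theory concerns much weaker couplings, $g\propto N^{-1/2}$. There the influence of a mode is subextensive unless it condenses [4–6]. If it condenses, as in the Dicke–Ising model, it acts as a self-consistent classical field [7–10], and Hörmann has recently classified the resulting transitions [10]. These results do not cover fixed or growing $g$, where the depolarization energy dominates and the mode can be far from Gaussian. For that regime there is a strong-coupling spin model, which requires $g^2\gtrsim N\omega_c\omega_d$ [2], with $\omega_d$ the dipole frequency. Light–matter product states have also been used as an approximation in related models [11].

In this work we solve the problem at all couplings in terms of the bare Ising model, and use the solution to address the three issues above. All results are analytical. Two consequences rely on accepted but unproven properties of bare spin models, and we identify them where they appear.

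## 2 Dipoles, cavity and pendulum

We study the Hamiltonian of Ref. [1], with the sign of $\omega_d$ reversed by a spin rotation:

$$
H=\omega_cA^\dagger A+H_J-\omega_dS_z,\qquad A=a+\gamma S_x,\qquad H_J=\sum_{i<j}\frac{J_{ij}}4\sigma_x^i\sigma_x^j. \tag{1}
$$

Here $S_\alpha=\sum_i\sigma^i_\alpha/2$, $\gamma=g/\omega_c$, and $g,\omega_c,\omega_d>0$. We define

$$
K=\frac{g^2}{\omega_c},\qquad \lambda=\frac KN,\qquad \kappa=\frac{\omega_c^2}{4K},\qquad \bar J=\max_i\sum_j|J_{ij}|.
$$

The quadratures $q=(a+a^\dagger)/2\gamma$ and $\phi=i\gamma(a^\dagger-a)$ obey $[q,\phi]=i$, and

$$
H=K(q+S_x)^2+\kappa\phi^2-\tfrac12\omega_c+H_J-\omega_dS_z. \tag{2}
$$

The polaron transformation $e^{-i\phi S_x}$ turns this into

$$
\tilde H=\omega_ca^\dagger a+H_J-\omega_d\,\mathbf n(\phi)\cdot\mathbf S_\perp, \tag{3}
$$

with $\mathbf n=(-\sin\phi,\cos\phi)$, $\mathbf S_\perp=(S_y,S_z)$ and $\omega_ca^\dagger a=Kq^2+\kappa\phi^2-\omega_c/2$.

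In Eq. (3) the dipoles see a transverse field whose direction is a quantum variable. Fixing this direction costs charging energy, as in a Cooper-pair box. To quantify the cost, let $\varepsilon(\xi)$ be the ground-state energy of the pendulum $-\partial_\phi^2-\xi\cos\phi$ on the circle, and set

$$
F(c)=\sup_\xi\,[\varepsilon(\xi)+c\,\xi],\qquad 0\le c<1. \tag{4}
$$

Thus $F(c)$ is the least kinetic energy compatible with $\langle\cos\phi\rangle=c$. It is a parameter-free function determined by Mathieu's equation [see Appendix A].

## 3 The ground states of large systems

**Exact reduction.** Let $E_0$ be the ground-state energy of $H$, and $E_I(h)$ that of the Ising model $H_J-hS_z$. Define

$$
\Lambda_N=\min_{0\le c<1}\,[KF(c)+E_I(c\,\omega_d)].
$$

**Theorem 1.** *There is a universal constant $C$ such that, for all $N$, $g$, $\omega_c$, $\omega_d$ and $J_{ij}$,*

$$
0\le\Lambda_N-E_0\le\frac{\omega_c+\omega_d+\bar J}{2}+\omega_d\min\Big\{3\sqrt N,\ \frac{C\omega_d}{\lambda}\Big\}. \tag{5}
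$$

The proof is given in Appendix B. It assumes no lattice symmetry, no gap and no small parameter, so it includes frustrated, disordered and full dipolar couplings. The error per dipole is $O(N^{-1/2})$ uniformly in $g$, and $O(N^{-1})$ at fixed $\lambda$. The theorem also implies

$$
0\le E_0-E_I(\omega_d)\le\frac g2\sqrt{\frac{N\omega_d}{\omega_c}}. \tag{6}
$$

**Thermodynamic limit.** From now on we fix $\omega_c$, $\omega_d$ and translation-invariant finite-range couplings on tori of diverging side lengths. Let $e_I(h)=\lim E_I(h)/N$. For $\lambda>0$, let $\mathcal C$ be the set of minimizers in

$$
e(\lambda)=\min_{0\le c<1}\Phi(c),\qquad \Phi(c)=\lambda F(c)+e_I(c\,\omega_d). \tag{7}
$$

For $\lambda=0$ we put $e(0)=e_I(\omega_d)$ and $\mathcal C=\{1\}$.

To describe correlations, let $O$ be a function of finitely many $\sigma_x^i$, and $\bar O$ its average over translations. Let $o_-(h)\le o_+(h)$ be the one-sided derivatives at $b=0$ of the Ising energy density with the added term $bN\bar O$. These are the extreme values of $\langle O\rangle$ in translation-invariant Ising ground states.

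**Corollary 2.** *Let $g^2/(N\omega_c)\to\lambda\in[0,\infty)$.*

*(a) $E_0/N\to e(\lambda)$.*

*(b) All limit points of $\langle\bar O\rangle$ lie between $\inf_{\mathcal C}o_-(c\omega_d)$ and $\sup_{\mathcal C}o_+(c\omega_d)$.*

*(c) For $\lambda>0$, all limit points of $\omega_c\langle A^\dagger A\rangle/N$ lie between $\lambda\min_{\mathcal C}F$ and $\lambda\max_{\mathcal C}F$.*

*Moreover, any coupling $g^*$ that maximizes $\langle A^\dagger A\rangle$ satisfies $g^*=\Theta(\sqrt N)$.*

The bulk dipole correlations are therefore those of the bare Ising model at the reduced field $c\,\omega_d$. For fixed $g$, and more generally for $g=o(\sqrt N)$, there is no reduction at all.

In Ref. [1] the crossover into the collective subradiant regime is located by the peak of the polaron photon number $\langle A^\dagger A\rangle$. The last statement of the corollary explains the drift of this peak seen there, and shows that it continues without bound.

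## 4 The fate of subradiance

Subradiance refers to the smallness of $\langle a^\dagger a\rangle$. This is not an extensive quantity, so it needs a separate analysis.

**Fixed coupling.** The following result holds for disordered, Néel and three-sublattice states alike [see Appendix C].

**Theorem 3.** *Suppose that $e_I$ is differentiable at $\omega_d$. If $g$ stays bounded away from zero and $g^2/N\to0$, then $\langle a^\dagger a\rangle\to\infty$.*

By concavity, the assumption holds for all but countably many $\omega_d$. Apart from these exceptional values, none of the subradiant phases survives at fixed $g$.

**The crossover function.** At the scale $g^2\propto N$ we can find the full answer for non-interacting dipoles. Let $u(\phi)=\sum_mu_me^{im\phi}>0$ be the pendulum ground state at

$$
\xi=\frac{\omega_d}{2\lambda}=\frac{N\omega_c\omega_d}{2g^2},
$$

normalized by $\sum_mu_m^2=1$. Define

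$$
\rho=\Big[\int_0^{2\pi}\frac{d\phi}{2\pi\,u(\phi)^2}\Big]^{-1}. \tag{8}
$$

**Theorem 4.** *Let $J_{ij}=0$, and let $N\to\infty$ through even values at fixed $\lambda>0$. Then*

$$
\operatorname{Prob}(S_x=m)\to u_m^2,\qquad \langle a^\dagger a\rangle\to\frac{(1-\sqrt\rho)^2}{4\sqrt\rho}. \tag{9}
$$

The proof is given in Appendix D. Both limits are analytic in $\lambda$, so the evolution into the subradiant state remains a smooth crossover in the infinite system. The photon number diverges for $\lambda\to0$. For $\lambda\gg\omega_d$ it falls off as $\xi^4/4$, and $S_x$ becomes pinned to zero.

The physical picture is a pendulum band of curvature $\rho$, which replaces the charging energy of the resonator and squeezes its vacuum. A similar band picture is known for inductively shunted Josephson junctions [12].

## 5 Order and frozen fluctuations

We next consider nearest-neighbor couplings $J$ on square tori with even sides. If $\mathcal C$ contains two different points, then $e$ has a kink in $\lambda$ and the cavity energy density jumps. We call such a transition first order.

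**Proposition 5.** *Fix $\lambda>0$.*

*(a) Both $e$ and $\mathcal C$ are invariant under $J\to-J$.*

*(b) There is a threshold $J_f$ with*

$$
\frac{\omega_d^2}{4\lambda}\le J_f\le\frac{\omega_d^2}{2\lambda}
$$

*such that $0\in\mathcal C$ exactly when $|J|\ge J_f$.*

*(c) For $\lambda>\sqrt{21}\,\omega_d/4$, the transition at $J_f$ is first order.*

*(d) Suppose that, at the critical field $h_c$ of the Ising model, $[2e_I(h_c)-e_I(h_c+t)-e_I(h_c-t)]/t^2$ is unbounded as $t\to0$. Then $h_c/\omega_d\notin\mathcal C$, and the ordering transition is first order for every $\lambda>0$.*

The proof is given in Appendix E. For $|J|>J_f$ the energy density is exactly $-|J|/2$ and the bond correlations are saturated. The cavity has removed the transverse field completely, although $\omega_d$ and $\lambda$ are finite. This frozen phase does not occur in the bare model.

Part (a) shows that the ferroelectric and Néel transitions have the same location and the same order in the bulk. At $\lambda=0$ the same is true by Corollary 2. The difference between them suggested in Ref. [1] therefore does not persist in either limit.

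Part (d) is the Larkin–Pikin mechanism [13], in the form used for Dicke models in Ref. [10]. Its hypothesis says that the transverse susceptibility diverges. This follows from the accepted exponent $\alpha\simeq0.11$ of the three-dimensional Ising class [14], but we do not prove it. Parts (a)–(c) do not depend on it.

## 6 Order by disorder revisited

On the triangular lattice with $J>0$, we use clusters compatible with three sublattices. Polarizing two sublattices oppositely along $x$ and the third along $z$ gives $e_I(h)\le e_I(0)-h/6$. Since $F(c)=O(c^2)$, we have $0\notin\mathcal C$, and frustration prevents freezing. The same cusp controls the Dicke version of this lattice [10]. By Corollary 2, the bulk correlations are those of the frustrated Ising model in a nonzero transverse field.

The estimate $\delta\simeq0.07$ was obtained in the opposite order of limits, with $J\to\infty$ taken first. It refers to the Hamiltonian [1]

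$$
H_{\rm OBD}=-P(S_y^2+S_z^2)P,
$$

where $P$ projects onto the classical ground states. We compare it with an ordinary transverse field. Let $\mu(b)$ be the largest eigenvalue of $P(S_z+bS_x)P$ on the range of $P$.

**Proposition 6.** *The ground-state energy of $H_{\rm OBD}$ is $-\mu(0)^2+O(N)$. If a ground state has $S_x=M$, then for all $b>0$*

$$
|M|\le\frac{\mu(b)-\mu(0)}b+C'\Big(1+\frac1b\Big), \tag{10}
$$

*with $C'$ independent of $N$ and $b$. Consequently*

$$
\limsup_{N\to\infty}\frac{|M|}N\le\delta_0:=\lim_{b\downarrow0}\limsup_{N\to\infty}\frac{\mu(b)-\mu(0)}{bN}.
$$

The proof is given in Appendix F. The number $\delta_0$ is the spontaneous polarization of $-PS_zP$, which is the honeycomb quantum dimer model without a potential term [15].

Monte Carlo studies of that model, on up to $81\times81$ sites, place it inside a gapped plaquette phase with vanishing net polarization [15,16]. If this identification is accepted, then $\delta_0=0$, and the polarization density found in Ref. [1] is a finite-size effect. The inequality is rigorous, while the value $\delta_0=0$ rests on those published simulations.

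## 7 Conclusions

We have reduced dipolar cavity QED to the one-parameter problem (7), with an error bound valid at every coupling. The relevant parameter for large systems is $g^2/(N\omega_c\omega_d)$ rather than $g/\omega_c$. When it tends to zero, the bulk phase diagram is the bare one and subradiance is lost. When it is finite, the cavity reduces the transverse field, can switch it off entirely, and produces first-order transitions.

The small-cluster results of Ref. [1] remain relevant for small circuits, but the required coupling grows as $\sqrt N$. We have not determined the limit of $\langle a^\dagger a\rangle$ for interacting dipoles at $\lambda>0$, nor treated finite temperature.

## A Properties of the pendulum

In standard Mathieu notation, $\varepsilon(\xi)=a_0(2\xi)/4$ [17]. This function is even and analytic, and $\varepsilon''<0$ by second-order perturbation theory. Its expansions are

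$$
\varepsilon=-\tfrac12\xi^2+\tfrac7{32}\xi^4+O(\xi^6),\qquad \varepsilon=-\xi+\sqrt{\xi/2}+O(1)\quad(\xi\to\infty).
$$

Hence $F$ is analytic, convex and strictly increasing on $[0,1)$, and it diverges as $c\to1$. Furthermore,

$$
\varepsilon(\xi)=\min_c[F(c)-c\xi]\quad(\xi\ge0),\qquad F(c)=\tfrac12c^2+\tfrac7{32}c^4+O(c^6). \tag{11}
$$

For $\xi>0$, the Perron–Frobenius theorem gives $u_m=u_{-m}>0$. At $c=-\varepsilon'(\xi)$ we have $F(c)=\sum_mm^2u_m^2$ and $c=2\sum_{m\ge1}u_{m-1}u_m$. The Cauchy–Schwarz inequality then gives $F(c)\ge c^2/2$.

The excitation gap on the circle is positive and continuous in $\xi$, and it diverges as $\xi\to\infty$. It therefore has a lower bound $\Delta_0>0$.

On the real line, $\varepsilon(\xi)$ is the bottom of the spectrum [18]. A Gaussian trial state and $1-\cos\phi\le\phi^2/2$ give

$$
\varepsilon(\xi)\le-\xi+\sqrt{\xi/2}. \tag{12}
$$

The lowest Bloch band $\epsilon(r)$ has period one, with minima only at integer quasimomenta $r$ [18]. Near zero,

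$$
\epsilon(r)=\varepsilon(\xi)+\rho r^2+O(r^4).
$$

To obtain the coefficient, write the Bloch wave to first order in $r$ as $ue^{ir\vartheta}$, with $\vartheta(\phi+2\pi)=\vartheta(\phi)+2\pi$. The excess energy is $r^2$ times the mean of $u^2\vartheta'^2$. Its minimum, at $\vartheta'\propto u^{-2}$, is given by Eq. (8), the Lifson–Jackson formula [19].

Perturbation theory gives $\rho=1-2\xi^2+O(\xi^4)$. For $\xi\to\infty$, $u^2$ concentrates at $\phi=0$, so $\rho\to0$.

## B Proof of the reduction

The strategy follows the approximating-Hamiltonian method [20]. The fluctuations are controlled by a weak measurement, which is a form of IMS localization [21].

**Lemma.** *Let $Y,Z$ be Hermitian spin operators and $\Psi$ a state. There is an ensemble of states $\Psi_{\mathbf s}$, labelled by $\mathbf s=(y,z)\in\mathbb R^2$, whose average $\mathbb E$ preserves all expectations of the mode alone. For bounded $O$ it satisfies*

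$$
|\mathbb E\langle O\rangle_{\mathbf s}-\langle O\rangle|\le\frac{\|[Y,[Y,O]]\|+\|[Z,[Z,O]]\|}{2N}, \tag{13}
$$

*and*

$$
\mathbb E\langle(Z-z)^2\rangle_{\mathbf s}=\frac N4,\qquad \mathbb E\langle(Y-y)^2\rangle_{\mathbf s}\le\Big(\frac{\sqrt N}2+\frac{\|[Y,Z]\|}{\sqrt N}\Big)^2. \tag{14}
$$

*Proof.* Let $M_X(x)=(2/\pi N)^{1/4}e^{-(x-X)^2/N}$. Take $\Psi_{\mathbf s}\propto M_Z(z)M_Y(y)\Psi$, with probability density equal to the squared norm of this vector.

In the eigenbasis of $X$ one checks that $\int M_XOM_X\,dx$ is the average of $e^{itX}Oe^{-itX}$ over a centered Gaussian $t$ of variance $1/N$. This map is a contraction, and by Taylor's formula it changes $O$ by at most $\|[X,[X,O]]\|/2N$. Applying it twice gives Eq. (13).

The first relation in Eq. (14) is a Gaussian integral. The second follows from the same integral for $Y$, the bound $\|e^{itZ}Ye^{-itZ}-Y\|\le|t|\,\|[Y,Z]\|$, and Minkowski's inequality. ∎

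**Lower bound on $E_0$.** Apply the lemma to the ground state of $\tilde H$, with $(Y,Z)=\mathbf S_\perp$. Each double commutator of $H_J$ has norm at most $N\bar J/2$. Each double commutator of the field term has norm at most $N\omega_d/2$. With $\mathbf D=\mathbf S_\perp-\mathbf s$, we obtain

$$
\mathbb E\langle\tilde H\rangle_{\mathbf s}\le E_0+\tfrac12(\bar J+\omega_d),\qquad \mathbb E\langle D_y^2\rangle_{\mathbf s}\le N,\qquad \mathbb E\langle D_z^2\rangle_{\mathbf s}=\tfrac14N. \tag{15}
$$

For $\mathbf v\in\mathbb R^2$, the operator $h_{\mathbf v}=Kq^2-\mathbf v\cdot\mathbf n(\phi)$ is bounded below by $W(\mathbf v)=K\varepsilon(|\mathbf v|/K)$. Perturbation theory on the circle gives

$$
|\nabla W|\le1,\qquad \partial_\alpha^2W\ge-\frac2{\Delta_0K}.
$$

Fix $\mathbf s$ and put $\mathbf v=\omega_d\mathbf s$, $\bar{\mathbf n}=-\nabla W(\mathbf v)$ and $c=|\bar{\mathbf n}|$. Then $W(\mathbf v)=KF(c)-\bar{\mathbf n}\cdot\mathbf v$. Dropping $\kappa\phi^2\ge0$ from Eq. (3) yields

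$$
\tilde H+\tfrac12\omega_c\ge\big[KF(c)+H_J-\omega_d\bar{\mathbf n}\cdot\mathbf S_\perp\big]+\mathcal R,
$$

$$
\mathcal R=h_{\mathbf v}-W(\mathbf v)-\omega_d(\mathbf n-\bar{\mathbf n})\cdot\mathbf D.
$$

The bracket is at least $\Lambda_N$, because $H_J$ is invariant under rotations about $x$.

With $w_\alpha=2\omega_dD_\alpha$, the remainder can be written as

$$
\mathcal R=\frac12\sum_{\alpha=y,z}\big[h_{\mathbf v}-w_\alpha n_\alpha-W(\mathbf v)-w_\alpha\partial_\alpha W(\mathbf v)\big].
$$

Each summand contains only one spin operator, which we may diagonalize. It is therefore at least $W(\mathbf v+w_\alpha\mathbf e_\alpha)-W(\mathbf v)-w_\alpha\partial_\alpha W(\mathbf v)$. The two derivative bounds on $W$ give

$$
\mathcal R\ge-2\omega_d\sum_\alpha|D_\alpha|,\qquad \mathcal R\ge-\frac{2\omega_d^2}{\Delta_0K}\sum_\alpha D_\alpha^2.
$$

Averaging with Eq. (15) proves the right-hand inequality of Eq. (5), with $C=5/(2\Delta_0)$.

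**Upper bound on $E_0$.** Let $G(\phi)\propto e^{-\phi^2/4\gamma^2}$ be the normalized vacuum, and let $u$ be the pendulum ground state at some $\xi\ge0$. Write $u^2=\sum_kd_ke^{ik\phi}$, where $d_k\ge0$ because $u_m\ge0$. For $f=Gu$, the eigenvalue equations of $G$ and $u$ give

$$
\begin{aligned}
\langle f|\,\omega_ca^\dagger a-K\xi\cos\phi-K\varepsilon(\xi)\,|f\rangle
&=-\frac K2\int(G^2)'(u^2)'\,d\phi\\
&=-\frac K2\sum_kk^2d_ke^{-\gamma^2k^2/2}\le0.
\end{aligned}
$$

Let $c$ attain $\Lambda_N$, and let $\psi$ be an Ising ground state at field $c\omega_d$ with $\langle S_z\rangle_\psi\ge0$. Choose $K\xi=\omega_d\langle S_z\rangle_\psi$. Since $f$ is even, the trial state $f\otimes\psi$ and Eq. (11) give

$$
E_0\le\langle H_J\rangle_\psi+K\varepsilon(\xi)\le\langle H_J\rangle_\psi+KF(c)-c\omega_d\langle S_z\rangle_\psi=\Lambda_N.
$$

This completes the proof of Theorem 1. ∎

The left inequality in Eq. (6) follows from $A^\dagger A\ge0$. The right one follows from $E_I(c\omega_d)\le E_I(\omega_d)+(1-c)N\omega_d/2$ and Eqs. (11) and (12).

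**Proof of Corollary 2.** Part (a) follows from Eq. (5) and the uniform convergence of $E_I/N$ for $\lambda>0$, and from Eq. (6) for $\lambda=0$.

The proof of Theorem 1 used only that $H_J$ commutes with $S_x$ and has double commutators of order $N$. Part (a) therefore also holds with $bN\bar O$ added, giving a concave function $e(b)=\min_c\Phi(c,b)$. By the variational principle, the limit points of $\langle\bar O\rangle$ lie between the one-sided derivatives of $e(b)$ at zero.

Let $c_b$ be a minimizer at $b$. For $0<b<b_0$, concavity gives

$$
\frac{e(b)-e(0)}b\ge\frac{\Phi(c_b,b_0)-\Phi(c_b,0)}{b_0}.
$$

As $b\to0$, the $c_b$ accumulate only in $\mathcal C$. Sending $b_0\to0$ afterwards gives the lower bound in (b), and negative $b$ gives the upper bound. For $\lambda=0$, use the Ising energy directly.

Part (c) follows in the same way by adding $b\,\omega_cA^\dagger A$, which multiplies both $\omega_c$ and $\lambda$ by $1+b$.

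For the last statement, we have the two bounds

$$
\frac{\omega_c\langle A^\dagger A\rangle}N\le\frac12\sqrt{\lambda\omega_d},\qquad \frac{\omega_c\langle A^\dagger A\rangle}N\le\frac{\omega_d^2}{2\lambda}+O(N^{-1/2}).
$$

The first follows from Eq. (6). For the second, let $E_0'$ be the energy at $b=-1/2$, so that $\omega_c\langle A^\dagger A\rangle\le2(E_0-E_0')$. Theorem 1 and $F\ge c^2/2$ give $E_0\le E_I(0)$ and $E_0'\ge E_I(0)-N\omega_d^2/4\lambda-O(\sqrt N)$.

Tilting a classical ground state slightly towards $z$ shows that

$$
e_I(h)<e_I(0)\qquad\text{for }h>0. \tag{16}
$$

Hence $0\notin\mathcal C$ for some small $\lambda>0$, and by (c) the polaron photon number is extensive there. The two bounds then confine its maximum to a compact interval of $\lambda$ in $(0,\infty)$. ∎

## C Divergence of the photon number

We first show that $\mathbf S_\perp/N$ concentrates. Let $m_0=-e_I'(\omega_d)$, which is positive by Eq. (16) and concavity.

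By Eq. (6), the ground state of $H$ has Ising energy $E_I(\omega_d)+o(N)$. Apply the lemma to this state with $(Y,Z)=\mathbf S_\perp$. The excess Ising energy densities $\zeta_{\mathbf s}\ge0$ then satisfy $\mathbb E\zeta_{\mathbf s}\to0$. For any $\mathbf w\in\mathbb R^2$, the variational principle gives

$$
\mathbf w\cdot\langle\mathbf S_\perp\rangle_{\mathbf s}\le N\zeta_{\mathbf s}+E_I(\omega_d)-E_I(|\omega_d\mathbf e_z+\mathbf w|).
$$

Choose $\mathbf w$ along $\langle\mathbf S_\perp\rangle_{\mathbf s}/N-m_0\mathbf e_z$ with fixed length. Average, let $N\to\infty$, and then let $|\mathbf w|\to0$. Differentiability of $e_I$ gives $\mathbb E|\langle\mathbf S_\perp\rangle_{\mathbf s}/N-m_0\mathbf e_z|\to0$.

By Eq. (14), the mean variance of $\mathbf S_\perp$ in the ensemble is $O(N)$. By Eq. (13), the measurement changes its second moments by $O(N)$. Therefore, in the ground state,

$$
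\big\langle|\mathbf S_\perp/N-m_0\mathbf e_z|^2\big\rangle\to0. \tag{17}
$$

We now use a Bogoliubov-type inequality. Let $H'=H-E_0\ge0$, and let $\Psi$ be the ground state. Equation (2) gives $H'q\Psi=-2i\kappa\phi\Psi$ and $\langle qH'q\rangle=\kappa$. The Cauchy–Schwarz inequality for the form $H'$ implies, for Hermitian $Q$,

$$
|\langle\phi Q\rangle|\le\gamma^2\sqrt{\langle QH'Q\rangle/K}. \tag{18}
$$

Taking $Q=\phi$ gives $\langle\phi^2\rangle\le\gamma^2$.

Next take $Q=\phi-\beta S_y$ with $\beta=1/(Nm_0)$, and write $\nu=q+S_x$. Then $[\nu,Q]=i(1-\beta S_z)$ and $[Q,[\nu,Q]]=-\beta^2S_x$. Using $\langle QH'Q\rangle=\frac12\langle[Q,[H,Q]]\rangle$, we find

$$
\frac{\langle QH'Q\rangle}K\le\langle(1-\beta S_z)^2\rangle-\beta^2\langle\nu S_x\rangle+\frac{\beta^2N(\bar J+\omega_d)}{4K}.
$$

The first term vanishes by Eq. (17). Equation (6) gives $K\langle\nu^2\rangle=o(N)$, and $K$ is bounded below, so the other two terms vanish as well. Equations (17) and (18) now give

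$$
\langle\phi^2\rangle=\langle\phi Q\rangle+\beta\langle\phi S_y\rangle\le o(\gamma^2)+\gamma\beta\langle S_y^2\rangle^{1/2}=o(\gamma^2).
$$

Finally, the uncertainty relation gives

$$
\langle a^\dagger a\rangle+\tfrac12\ge\gamma^2\langle q^2\rangle\ge\frac{\gamma^2}{4\langle\phi^2\rangle}\to\infty.
$$

This proves Theorem 3. ∎

## D The crossover function

For $J_{ij}=0$, the ground state $\Psi$ is unique and positive in the $(q,\sigma_x)$ basis, so it has total spin $N/2$. Put $\eta=1/(2\gamma^2)=\Theta(1/N)$ and $R=(N+1)/2$. In the basis $S_x=m$,

$$
L=\frac{H+\omega_c/2}K=-\eta^2\partial_q^2+h_N(q),
$$

$$
h_N(q)=(q+m)^2-\frac\xi N\sum_mt_m\big(|m\rangle\langle m+1|+\text{h.c.}\big),\qquad t_m=\big[R^2-(m+\tfrac12)^2\big]_+^{1/2}.
$$

By Theorem 1, the ground energy $\mathcal E$ of $L$ tends to $\epsilon(0)=\varepsilon(\xi)<0$. When convenient, we let $m$ run over all integers. The added states are decoupled and have non-negative energy, so they do not change $\mathcal E$. Below, $c_0$ and $C_0$ denote positive constants independent of $N$.

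Replacing $t_m/N$ by $1/2$ gives the Bloch operator $h(q)$ of the pendulum. Since $0\le t_m\le R$, we have $\langle v|h_N|v\rangle\ge\langle v|h|v\rangle-\xi/N$ for normalized non-negative $v$. Hence $h_N(q)\ge\epsilon(q)-\xi/N$.

Also, $\|(h_N-h)(1+m^2)^{-1}\|\to0$. By analytic perturbation theory, the lowest eigenvalue $\epsilon_N(r)$ and eigenvector of $h_N(r)$ converge, with all derivatives, on a small fixed interval $|r|\le r_0<1/2$. The function $\epsilon_N$ is even.

For $|r|\le r_0$, the gap of $h(r)$ and its smooth dependence on $r$ give

$$
h(r)-\epsilon(0)\ge c_0\big[r^2+\Pi^\perp(1+m^2)\Pi^\perp\big], \tag{19}
$$

where $\Pi^\perp$ projects orthogonally to the vector $(u_m)$.

**Comparing the wells.** Let $\mathcal E_k$ be the Dirichlet ground energy on $|q+k|<r_0$, with $|m|\le N/2$. We claim that, for large $N$,

$$
\mathcal E_k-\mathcal E\ge c_0k^2/N^2. \tag{20}
$$

For $|k|>N$ this follows from the term $(q+m)^2$. For $|k|\le N$ it is immediate if $\mathcal E_k\ge\epsilon(0)/2$.

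Otherwise, write the non-negative ground state of the well as $\psi(r,l)$, with $r=q+k$ and $l=m-k$. Set

$$
p_l=\int\psi(r,l)\psi(r,l+1)\,dr,\qquad y_l=l+\tfrac12.
$$

The bound $\mathcal E_k<\epsilon(0)/2$ implies $\sum_lp_l\ge c_0$ and $\sum_ly_l^2p_l\le C_0$. Using $\psi$ as a trial state in the central well gives

$$
\mathcal E_k-\mathcal E\ge\frac{2\xi}N\sum_l(t_l-t_{l+k})p_l.
$$

Where $p_l\ne0$, we have $t_{l+k}\le R-(y_l+k)^2/2R$. For all $l$, we have $t_l\ge R-\frac{y_l^2}{2R}(1+\min\{y_l^2/R^2,1\})$. Therefore

$$
\mathcal E_k-\mathcal E\ge\frac\xi{NR}\sum_l\big[k^2+2ky_l-y_l^2\min\{y_l^2/R^2,1\}\big]p_l. \tag{21}
$$

The $k^2$ term dominates once $|k|$ exceeds a constant.

For each of the finitely many remaining $k\ne0$, we need only consider subsequences with $\mathcal E_k\to\epsilon(0)$. Equation (19) then gives $p_l\to u_lu_{l+1}$ in $\ell^1$ with weight $1+l^2$. This limit is even in $y_l$. The second and third terms in Eq. (21) thus tend to zero, which proves Eq. (20).

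**Localization.** For real smooth $f(q)$, the eigenvalue equation gives

$$
\langle f\Psi|L-\mathcal E|f\Psi\rangle=\eta^2\|f'\Psi\|^2. \tag{22}
$$

Where $\operatorname{dist}(q,\mathbb Z)\ge r_0/4$, we have $h_N-\mathcal E\ge c_0$. Take a periodic $f_0$ supported there and equal to one on the barrier region $\operatorname{dist}(q,\mathbb Z)\ge r_0/2$. Equation (22) with $f=f_0$ and $f=qf_0$ shows that this region carries probability $O(\eta^2)$. It also shows that the region contributes $O(\eta^2)(1+\langle q^2\rangle)$ to $\langle q^2\rangle$.

Let $\chi_k(q)=\chi_0(q+k)$ be cutoffs supported in $|q+k|<r_0$ and equal to one for $|q+k|\le r_0/2$. Their derivatives are supported in the barrier region, so Eq. (22) gives

$$
\sum_k\langle\chi_k\Psi|L-\mathcal E|\chi_k\Psi\rangle=O(\eta^4).
$$

By Eq. (20), $\sum_kk^2\|\chi_k\Psi\|^2=O(N^2\eta^4)=O(\eta^2)$. It follows that $\langle q^2\rangle=O(1)$, and that $\Psi_{\rm out}=(1-\chi_0)\Psi$ obeys

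$$
\|\Psi_{\rm out}\|^2+\|q\Psi_{\rm out}\|^2+\eta^2\|\partial_q\Psi_{\rm out}\|^2=O(\eta^2). \tag{23}
$$

The derivative term is bounded using Eq. (22) with $f=1-\chi_0$ and $h_N-\mathcal E\ge-C_0$.

**The central well.** For small fixed $b_1,b_2$, consider $L-b_1\eta^2\partial_q^2+b_2q^2$ on $|q|<r_0$ with Dirichlet conditions. Its ground energy is

$$
\epsilon_N(0)+\eta\sqrt{(1+b_1)(\rho+b_2)}+o(\eta).
$$

For the lower bound, replace $h_N(q)$ by $\epsilon_N(q)\ge\epsilon_N(0)+(\rho-o(1))q^2-C_0q^4$ and use the scalar harmonic approximation [21]. For the upper bound, multiply a cut-off Gaussian by the real lowest eigenvector of $h_N(q)$. The derivative of this eigenvector costs only $O(\eta^2)$.

At $b_1=b_2=0$, the normalized state $\chi_0\Psi$ has energy within $O(\eta^4)$ of the minimum. We use it as a trial state for both signs of $b_1$ and $b_2$, and let these tend to zero after $N\to\infty$. Together with Eq. (23), this gives

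$$
\eta\langle\phi^2\rangle\to\frac{\sqrt\rho}2,\qquad \frac{\langle q^2\rangle}\eta\to\frac1{2\sqrt\rho}.
$$

Since $a^\dagger a=q^2/2\eta+\eta\phi^2/2-1/2$, the photon number in Eq. (9) follows. Equation (19), applied to $\chi_0\Psi$, gives the distribution of $S_x$. This proves Theorem 4. ∎

## E Square lattice

**(a)** Rotating one sublattice by $\pi$ about $z$ reverses the sign of $J$ in the Ising model. Equation (7) depends on $J$ only through $e_I$.

**(b)** Each bond energy is bounded by $|J|/4$, so $e_I(h)-e_I(0)=e_I(h)+|J|/2$ is non-decreasing in $|J|$. The values of $|J|$ with $0\in\mathcal C$ therefore form a closed half-line.

Distribute the field equally among the bonds and diagonalize each bond separately. This gives

$$
e_I(h)\ge-\tfrac12\sqrt{J^2+h^2}\ge-\frac{|J|}2-\frac{h^2}{4|J|}.
$$

With $F\ge c^2/2$, we obtain $J_f\le\omega_d^2/2\lambda$.

For small $h/|J|$, the perturbation expansion of the Ising ground-state energy density converges [22]. One flipped spin costs $2|J|$ and contributes $-h^2/(8|J|)+h^4/(128|J|^3)$. Two adjacent flips cost $3|J|$ instead of $4|J|$, which adds $-h^4/(192|J|^3)$ per bond. There are two bonds per site, so Eq. (11) gives

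$$
\Phi(c)-\Phi(0)=\Big(\lambda-\frac{\omega_d^2}{4|J|}\Big)\frac{c^2}2+\Big(\frac{7\lambda}{32}-\frac{\omega_d^4}{384|J|^3}\Big)c^4+O(c^6). \tag{24}
$$

The quadratic term shows that $J_f\ge J_0:=\omega_d^2/4\lambda$.

**(c)** At $|J|=J_0$, the quartic coefficient is $\lambda[7/32-\lambda^2/(6\omega_d^2)]$. It is negative for $\lambda>\sqrt{21}\,\omega_d/4$, and then $J_f>J_0$.

Near $J_f$, the point $c=0$ is thus a strict local minimum, uniformly in $J$. The global minimizers for $|J|\uparrow J_f$ stay away from zero. Any limit point of them is a second minimizer at $J_f$.

**(d)** Since $F$ is smooth, the hypothesis makes some small symmetric second difference of $\Phi$ at $c=h_c/\omega_d$ negative. This point cannot be a minimizer.

The minimizers satisfy $c\omega_d>h_c$ for small $|J|$ and $c\omega_d<h_c$ for large $|J|$. The set of pairs $(|J|,c)$ with $c\in\mathcal C$ is closed and never meets $c\omega_d=h_c$. By connectedness of $(0,\infty)$, there is a value of $|J|$ with minimizers on both sides. The same holds at every boundary between the two regimes. ∎

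## F Triangular lattice

We work on the range of $P$ and put $Y=PS_yP$, $Z=PS_zP$ and $\mu=\mu(0)$. A spin can be flipped within this space exactly when its six neighbors sum to zero. Thus $Y$ and $Z$ are sums of local operators, and their nested commutators with each other and with $S_x$ are $O(N)$.

The pair $(Y,Z)$ rotates as a vector under $S_x$. Hence $|\langle(Y,Z)\rangle|\le\mu$ in every state. The trial state of Section 6 gives $\mu\ge N/6$.

Write $-H_{\rm OBD}=Y^2+Z^2+B$, where

$$
B=\frac14\sum_{\alpha=y,z}\sum_{i,j}P\sigma_\alpha^i(1-P)\sigma_\alpha^jP\ge0.
$$

For distinct non-adjacent sites, the energy costs of the two flips add and are both non-negative, so the corresponding term vanishes. Therefore $\|B\|\le7N/2$.

Apply the lemma to any state, and let $\mathbf v_{\mathbf s}=\langle(Y,Z)\rangle_{\mathbf s}$. The double commutators of $Y^2+Z^2$ are $O(N^2)$, so Eqs. (13) and (14) give

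$$
\langle Y^2+Z^2\rangle=\mathbb E|\mathbf v_{\mathbf s}|^2+O(N)\le\mu^2+O(N).
$$

Conversely, $Y^2+Z^2+B\ge Z^2$ has largest eigenvalue at least $\mu^2$. This proves the statement about the energy.

Now start from a ground state with $S_x=M$, where $M\ge0$ without loss of generality. Then $\mathbb E|\mathbf v_{\mathbf s}|^2\ge\mu^2-O(N)$, and consequently

$$
\mathbb E|\mathbf v_{\mathbf s}|\ge\frac{\mathbb E|\mathbf v_{\mathbf s}|^2}\mu\ge\mu-O(1).
$$

Equation (13) also gives $\mathbb E\langle S_x\rangle_{\mathbf s}=M+O(1)$.

Rotate each $\Psi_{\mathbf s}$ about $x$ so that $\mathbf v_{\mathbf s}$ points along $z$, and use it as a trial state for $Z+bS_x$. Averaging gives

$$
\mu(b)\ge\mu+bM-C'(1+b),
$$

which is Eq. (10). ∎
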